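\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Long-Range Ordering in Diluted Magnetic Semiconductors: a Rigorous Study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The site-diluted Heisenberg antiferromagnet on the fcc lattice, with the periodic Dzyaloshinskii-Moriya coupling $D$ of Cd$_{1-x}$Mn$_x$Te, orders at finite temperature in simulations. We prove that it does so in the thermodynamic limit when the spin concentration $p$ is close to one, and we identify the order. For every $D\ne0$, a uniform vector chirality breaks the cubic symmetry in a whole rectangle of small $T$ and $1-p$. For $0<|D|\le J/10$, which includes the realistic values, and $1-p\le(T/J)^{1+\alpha}$ with any $\alpha>0$, the spins freeze at low $T$ into one of twelve helices and the Edwards-Anderson parameter is positive. The proof does not reach the spin glass regime $p\le0.7$.
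\end{abstract}
\maketitle

In Cd$_{1-x}$Mn$_x$Te and the related Hg and Zn compounds, the Mn ions occupy a random subset of an fcc lattice. Their spins are coupled by a frustrated antiferromagnetic exchange $J$ and by a Dzyaloshinskii-Moriya (DM) term $D\approx0.06J$ \cite{LE}. Marinari, Mart\'{\i}n-Mayor and Pagnani \cite{MMP} simulated this model. They found a finite-temperature transition, to an antiferromagnet at spin concentrations $p\ge0.9$ and to a spin glass at $p=0.7$ and $0.6$, and they left open the nature of the antiferromagnet. Later studies of Heisenberg spin glasses with random anisotropy \cite{ANIS} support the relevance of the anisotropy, but they are also numerical. A spin glass transition is unproved even for the standard Ising Edwards-Anderson (EA) model \cite{PEI}.

The analytic results for this model concern the pure lattice at $T=0$. Keffer \cite{KEFFER} saw that the DM term favors a noncollinear type-III structure, and Diop, Jackeli and Savary \cite{DJS} obtained three circles of such ground states. To our knowledge no phase transition has been proved at any $p$, including $p=1$. There are two obstacles. First, the degeneracy along each circle is accidental and has to be lifted by fluctuations \cite{OBD}. The standard proofs of this effect \cite{BCK} need reflection positivity, which dilution destroys. Second, vacancies act as a random field between the candidate phases, as in Ref.~\cite{AHRV}. The Ding-Zhuang argument for random fields and its generalization \cite{DZ} need a symmetry that acts locally, whereas here the three circles are exchanged by rotations of the whole lattice.

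We prove the existence of a finite-temperature transition for the Hamiltonian of Ref.~\cite{MMP}, with its realistic anisotropy and with weak quenched dilution. We also determine the ordered phase and show that the overlap of two replicas has long-range order.

The lattice is $\LL=\{x\in(\mathbb Z/4L\mathbb Z)^3: x_1+x_2+x_3\text{ even}\}$, and
\begin{equation}
H=\sum_{\langle x,y\rangle}\eta_x\eta_y\left[J\,S_x\cdot S_y+D\,R_{y-x}\cdot(S_x\wedge S_y)\right].
\end{equation}
The $S_x$ are unit vectors with the uniform a priori probability measure. The $\eta_x\in\{0,1\}$ are independent with mean $p=1-\epsilon$, so a vacant site carries a decoupled spin. The DM vectors are given by $R_{(1,\pm1,0)}=(1,\mp1,0)/\sqrt2$, by $R_{-y}=-R_y$, and by cyclic permutation of the axes. Inversion changes the sign of $D$, so we take $D>0$. We set $J=1$, $d=D/\sqrt2$ and $\beta=1/T$. We write $\mu$ for the Gibbs measure and $\E$ for the average over $\eta$.

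With unit vectors $\ee_a$ and indices modulo 3, the helices of Refs.~\cite{KEFFER,DJS} are
\[
g^{a,\varphi}_x=\cos(\varphi+Q_a\cdot x)\,\ee_{a+1}+\sin(\varphi+Q_a\cdot x)\,\ee_{a+2},\qquad Q_a=\tfrac\pi2\ee_a+\pi\ee_{a+1}.
\]
Our observables are the overlap $q=|\LL|^{-1}\sum_x\eta_xS_x\cdot\tilde S_x$ of two replicas, whose disorder-averaged law is $P(q)$, and the chirality vector
\[
K_a=|\LL|^{-1}\sum_x\eta_x\eta_y\,\ee_a\cdot(S_x\wedge S_y),\qquad y=x+\ee_a+\ee_{a+2}.
\]
In the undiluted helix $g^{a,\varphi}$ one has $K=\ee_a$.

\begin{theorem}
Let $D>0$ and $\delta>0$. There is $\epsilon_0>0$ such that, for $T\le\epsilon_0$, $\epsilon\le\epsilon_0$ and all large $L$,
\[
\E\,\mu\big(\min_a|K-\ee_a|>\delta\big)\le\delta .
\]
For almost every dilution of the infinite lattice there are at least three Gibbs states.
\end{theorem}

\begin{theorem}
Let $0<D\le1/10$ and $\alpha,\delta>0$. There is $T_0>0$ such that, for $T\le T_0$, $\epsilon\le T^{1+\alpha}$ and all large $L$,
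\[
\E\,\mu\Big(\min_g|\LL|^{-1}\sum_x|S_x-g_x|^2>\delta\Big)\le\delta .
\]
Here $g$ runs over the twelve helices with $\cos2\varphi=0$, whose spins point along face diagonals. The law $P(q)$ has weight at least $1-\delta$ within $\delta$ of $\{-1,0,1\}$, and at least $1/12-\delta$ within $\delta$ of each of $\pm1$. For almost every dilution of the infinite lattice there are twelve distinct Gibbs states whose EA parameter, the spatial average of $\eta_x|\langle S_x\rangle|^2$, is at least $1-\delta$.
\end{theorem}

At high temperature Dobrushin's criterion gives a unique Gibbs state and $\E\langle q^2\rangle\to0$, so each theorem implies a finite-temperature transition. In the proofs, $c$ and $C$ are positive constants that depend only on $D$ and may change from line to line.

We begin with the energy. Divide $\LL$ into cubic \emph{cells} of side 4, each with 32 sites, indexed by $z\in\TT=(\mathbb Z/L\mathbb Z)^3$. Distances between cells are in the maximum norm. Let $s_z$ be the configuration of cell $z$, with the root mean square over its sites as norm. A helix has the same value in every cell. The helices form three unit circles $G_a$ in mutually orthogonal planes, and we put $G=\bigcup_aG_a$.

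\begin{lemma}\label{energy}
There are an integer $r\ge1$ and translates $E_z$ of one nonnegative quadratic form in the spins of $U_z=\{z':|z'-z|\le r\}$ such that $H={\rm const}+\sum_zE_z$ at $p=1$, and
\[
c\Big[\dist(s_z,G)^2+\sum_{|z'-z|=1}|s_z-s_{z'}|^2\Big]\le E_z\le C\min_{g\in G}\sum_{z'\in U_z}|s_{z'}-g|^2 .
\]
\end{lemma}

\begin{proof}
Extend $S$ by zero to the odd sites. Let $\tau_i$ be the unit shifts, and put
\[
\Delta_i^\pm=\tau_i\pm\tau_i^{-1},\qquad \mathsf A=1+\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1,\qquad \mathsf A'=\tau_1+\tau_2+\tau_3+\tau_1\tau_2\tau_3 .
\]
The DM energy is $-d\sum(\Delta_i^-S^j,\Delta_j^+S^k)$, summed over the six permutations $(ijk)$. Every bond lies in two tetrahedra, and $\|\Delta_i^+S^j\|^2+\|\Delta_i^-S^j\|^2=4\|S^j\|^2$. Hence
\begin{equation}\label{sos}
H=-(2+4d)|\LL|+\tfrac14\|\mathsf AS\|^2+\tfrac14\|\mathsf A'S\|^2+\tfrac d2\sum_{(ijk)}\|\Delta_i^-S^j-\Delta_j^+S^k\|^2 .
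\end{equation}
Group the squares by cells, and let $E_z$ be the average of these groups over a fixed large cube centered at $z$. All the squares vanish on the helices, which gives the upper bound.

Write $\equiv$ for equality up to a finite linear combination of translates of the forms squared in (\ref{sos}). The identity $(1+\tau_1\tau_2)\mathsf A-(\tau_1+\tau_2)\mathsf A'=\tau_1\tau_2\Delta_1^-\Delta_2^-$ gives $\Delta_i^-\Delta_j^-S\equiv0$ for $i\ne j$. Therefore
\begin{align*}
\Delta_j^+\Delta_j^-S^i&\equiv\Delta_j^+\Delta_i^+S^k\equiv\Delta_i^+\Delta_i^-S^j\equiv\Delta_i^-\Delta_k^-S^i\equiv0,\\
2\tau_k\Delta_i^+\Delta_i^-S^i&\equiv\Delta_i^+\Delta_i^-\Delta_k^+S^i\equiv\Delta_i^+\Delta_i^-\Delta_j^-S^k\equiv0 .
\end{align*}
Thus $\tau_i^4S\equiv S$, which gives $|s_z-s_{z'}|^2\le CE_z$. By finite-dimensional linear algebra, $s_z$ is then within $C\sqrt{E_z}$ of a field $S^\flat$ of period 4 on which all the forms vanish.

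Since $\mathsf A\pm\mathsf A'=\prod_i(1\pm\tau_i)$, a Fourier mode of $S^\flat$ has $\tau=(-1,1,\tau_3)$, up to a cyclic permutation and an overall sign. The remaining equations give $S^3=0$, $\tau_3=\pm i$ and $S^2=\mp iS^1$. So $S^\flat=\sum_a\lambda_ag^{a,\varphi_a}$. The three cross terms in $|S_x^\flat|^2$ carry distinct nontrivial characters of the shifts $\tau_i^2$. The cell average of $(|S^\flat_x|^2-1)^2$ therefore equals
\[
\Big(\sum_a\lambda_a^2-1\Big)^2+\sum_{a<a'}\lambda_a^2\lambda_{a'}^2 .
\]
This is at most $CE_z$, so $S^\flat$ is within $C\sqrt{E_z}$ of $G$.
\end{proof}

With vacancies we drop the constant and write $H=\sum_z(E_z+V_z)$. The term $V_z$ depends only on the spins and occupations in $U_z$, and $|V_z|$ is at most $C$ times the number of vacancies there. For a set $\Lambda$ of cells, $H_\Lambda$ is the sum over those $z$ with $U_z\subset\Lambda$.

Next we find the angle that spin waves select. Near $g^{3,\varphi}$ we describe a spin by its change of azimuth $u_x$ and its third component $v_x$, so that the a priori measure is $du\,dv/4\pi$. Let $\mathcal H_\varphi$ be the Hessian of the pure energy on the infinite lattice, and let $f(\varphi)$ be half the trace per cell of $\log\mathcal H_\varphi$. By Lemma~\ref{energy}, the symbol of $\mathcal H_\varphi$ at cell momentum $k$ is at least $c|k|^2$. So $f$ and the trace per cell of $\mathcal H_\varphi^{-1}$ are finite.

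\begin{lemma}\label{waves}
If $0<D\le1/10$, then $f(\varphi)-f(\pi/4)\ge c\cos^22\varphi$.
\end{lemma}

\begin{proof}
Here $d<1/14$. For a site momentum $k$ put $\cc_i=\cos k_i$, $\sn_i=\sin k_i$, $\kappa=1+\cc_1\cc_2$ and $M=\kappa+2d$. A bar denotes the average over $k$.

The $uu$ symbol is $4(1-\cc_1\cc_2)+4d[2-\cc_3(\cc_1+\cc_2)]$, and the $vv$ symbol is $4M+4\cc_3(\cc_1+\cc_2)$. The mixed term of the energy is $-D\sum_x\sum_{y\sim x}v_xu_y\,R_{y-x}\cdot g^{3,\varphi}_y$, and
\[
D\sum_{y\sim0}R_ye^{ik\cdot y}=4id\,\big(\sn_1(\cc_2-\cc_3),\,\sn_2(\cc_3-\cc_1),\,\sn_3(\cc_1-\cc_2)\big).
\]
So $\mathcal H_\varphi/4$ splits into $4\times4$ matrices, which couple $v$ at $k$ and $k+\pi\ee_3$ to $u$ at $k\mp Q_3$. Their diagonal entries are $\mathsf v_\pm=M\pm\cc_3(\cc_1+\cc_2)$ and $\mathsf u_\pm=M\pm d\,\sn_3(\cc_1-\cc_2)$. The off-diagonal part is
\[
-\frac{id}2\begin{pmatrix}e^{i\varphi}\zeta_+^*&e^{-i\varphi}\zeta_+\\ e^{-i\varphi}\zeta_-&e^{i\varphi}\zeta_-^*\end{pmatrix},\qquad \zeta_\pm=\sn_1(\cc_2\mp\cc_3)+i\sn_2(\pm\cc_3-\cc_1).
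\]
We have $\zeta_+\zeta_-=I_1+iI_2$, with $I_1=\sn_3^2(\sn_1^2-\sn_2^2)$ and $I_2=2\sn_1\sn_2(\cc_3^2-\cc_1\cc_2)$. Hence $f={\rm const}+8\,\overline{\log\det}$, where
\[
\det=P_0+\tfrac{d^4}4(I_2\cos2\varphi-I_1\sin2\varphi)^2,\qquad
P_0=\mathsf u_+\mathsf u_-\mathsf v_+\mathsf v_--\tfrac{d^2M}2\big(|\zeta_+|^2\mathsf v_-+|\zeta_-|^2\mathsf v_+\big).
\]
From $\kappa^2=(\cc_1+\cc_2)^2+\sn_1^2\sn_2^2$ and $\sn_1^2+\sn_2^2\le2\kappa$ we obtain
\begin{gather*}
\mathsf v_\pm\ge2d,\qquad \mathsf v_+\mathsf v_-\ge\max(M^2\sn_3^2,\,2dM),\qquad \mathsf u_+\mathsf u_-\ge\kappa(\kappa+4d)\ge\kappa M,\\
|\zeta_+|^2+|\zeta_-|^2\le8\kappa,\qquad |I_1|\le2\kappa\sn_3^2,\qquad |I_2|\le4\kappa .
\end{gather*}
It follows that $(1-2d)\,\mathsf u_+\mathsf u_-\mathsf v_+\mathsf v_-\le P_0\le M^4$, and that both ratios $\xi_i=d^4I_i^2/4P_0$ are at most $7d^2/24<0.0015$.

The reflection $k_1\to-k_1$ changes the sign of $I_2$ and preserves $I_1$ and $P_0$. With $t=\cos^22\varphi$ this gives
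\[
f(\varphi)-f(\tfrac\pi4)=4\,\overline{\log\Big[1+\frac{2t(\xi_2-\xi_1-\xi_1^2-\xi_1\xi_2)+t^2(\xi_1+\xi_2)^2}{(1+\xi_1)^2}\Big]}\ \ge\ 8t\,\big(0.98\,\overline{\xi_2}-1.02\,\overline{\xi_1}\big),
\]
where we used $\log(1+x)\ge x-x^2$.

For $\kappa<1$ write $(\cc_1+\cc_2,\sn_1\sn_2)=\kappa(\cos\vartheta,\sin\vartheta)$. This change of variables is four to one, and $dk_1dk_2=d\kappa\,d\vartheta/|\cc_1-\cc_2|$, with $|\cc_1-\cc_2|\le2-\kappa$. So the density of $\kappa$ weighted by $\sn_1^2\sn_2^2$ is at least $\kappa^2/[\pi(2-\kappa)]$. Weighted by $(\sn_1^2-\sn_2^2)^2$, it is at most $\kappa^2(2-\kappa)/\pi$. Both densities are symmetric under $\kappa\to2-\kappa$. Averaging over $k_3$, we find
\[
\frac{4\pi}{d^4}\,\overline{\xi_2}\ge\int_0^1\frac{4(\frac32-\kappa)^2+\frac12}{2-\kappa}\,\frac{\kappa^2}{M^4}\,d\kappa\ge\frac{(1+4d)^{-3}+(1+2d)^{-3}}{4d}>\frac{0.285}d .
\]
Here the first fraction in the integral is at least $3$ on $[0,\frac12]$ and at least $\frac32$ on $[0,1]$, and $\int_0^a\kappa^2M^{-4}d\kappa=(1+2d/a)^{-3}/6d$. Similarly,
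\[
\frac{4\pi}{d^4}\,\overline{\xi_1}\le\frac7{12}\Big[\int_0^\infty\frac{2\kappa\,d\kappa}{M^2(\kappa+4d)}+\int_1^2\frac{(2-\kappa)^2}{\kappa^3}d\kappa\Big]=\frac7{12}\Big[\frac{2\log2-1}d+\log2-\frac12\Big]<\frac{0.234}d .
\]
Since $0.98\times0.285>1.02\times0.234$, the lemma follows.
\end{proof}

We prove the two theorems together, calling them cases I and II. In case I a \emph{label} $b$ is an axis, $\mathcal P_b=G_b$ and $g_b=g^{b,0}$. In case II a label is one of the twelve helices $g_b$, and $\mathcal P_b=\{g_b\}$. In both cases $G(b)$ is the circle through $g_b$, and different sets $\mathcal P_b$ are at distance at least $\sqrt2$.

The plan is to show that a domain wall costs $\sigma$ per unit area, while cutting the system inside a phase costs only $\omega\ll\sigma$. An entropy inequality then compares the partition functions of the pieces. The scales are listed in Table~\ref{scales}. We always take $N$ large and $L\ge100N$, and $\ll$ and $o(1)$ refer to $N\to\infty$. In both cases
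\begin{equation}\label{rel}
w,\ell\ll N,\qquad \ell\log\beta\ll\omega\ll\sigma,\qquad \nu:=\omega N^2\ge\beta\max(N,\epsilon N^3).
\end{equation}

\begin{table}[h]
\begin{tabular}{c|cccccc}
case&temperature&dilution&$w$&$\ell$&$\sigma$&$\omega$\\\hline
I&$\beta\ge N^2$&$\epsilon\le N^{-2}$&$N^{1/2}$&$1$&$\beta N^{-1/4}$&$\beta N^{-1/3}$\\
II&$\beta^{1/2+8\gamma}=N$&$\epsilon\le\beta^{-1-13\gamma}$&$\beta^{1/2}$&$\beta^{14\gamma}$&$\beta^{1/2-4\gamma}$&$\beta^{1/2-5\gamma}$
\end{tabular}
\caption{Scales used in the proof, with $\gamma=\min(\alpha/13,10^{-3})$.}\label{scales}
\end{table}

We use an auxiliary field $\Phi^b_\Lambda=h\sum_{z\in\Lambda}\dist(s_z,\mathcal P_b)^2$ with $h=\omega/L$, and we put $\Phi^0=0$. For $j$ a label or $0$, let $Z_j$ and $\mu_j$ be the partition function and measure with weight $\exp(-\beta H-\Phi^j_\TT)$. Translations and cyclic permutations of the axes act transitively on the labels, so $\Pi=L^{-3}\E\log Z_b$ does not depend on $b$. Also $\E\log Z_0\ge\Pi L^3$.

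For a given $b$, let $m_z=\min(1,|s_z-g_b|)$ and $m_z^*=\max_{|z'-z|\le2r}m_{z'}$. Let $\chi_z$ be the indicator that $s_z$ is within $1/10$ of $G\setminus G(b)$, so that $\dist(s_z,G(b))^2\le C(E_z+\chi_z)$. The local cost of a cut is
\[
\mathcal C_z^b=(1+wm_z^*)\,a_z+\beta\chi_z,\qquad a_z=\log\beta+\beta(E_z+w^{-2})\log w .
\]
It never exceeds $\omega N^2$.

Divide $\TT$ into $n^3$ \emph{blocks} of sides $\lfloor L/n\rfloor$ or $\lceil L/n\rceil$, where $n$ is the power of two with $N\le L/n<2N$. Let $B^+$ be the set of cells within $N/20$ of a block $B$. We call $B$ \emph{$b$-good} if the average of $\mathcal C_z^b$ over $B^+$ is at most $\omega$, and \emph{bad} if it is $b$-good for no $b$. For a $b$-good block the average of $\dist(s_z,\mathcal P_b)^2$ over $B^+$ is $o(1)$: it is at most $C\omega/\beta$ in case I and $4\omega/w$ in case II. So the label of a good block is unique, and good blocks that touch, even at a corner, have the same label.

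We shall use the isoperimetric inequality for a subset $A$ of a three-dimensional torus, or of a box of bounded aspect ratio, of diameter $R$:
\begin{equation}\label{iso}
\min(|A|,|A^c|)\le C\min\big(|\partial A|^{3/2},\,R\,|\partial A|\big).
\end{equation}

\begin{lemma}\label{wall}
We have $\Pi\ge-C\log\beta$. There are a partition of $\TT$ into boxes $Q$ of side at most $2\ell$ and functions $X_z\ge0$ with the following properties.

(a) $\sum_{z\in Q}(\beta E_z-X_z)\ge\Theta_Q$, where $\Theta_Q$ depends only on the spins in $Q$ and $\int e^{-\Theta_Q}\le e^{(\Pi+C\omega/N)|Q|}$.

(b) If $B$ is bad, the sum of $X_z$ over the cells within $N/10$ of $B$ exceeds $\sigma N^2$.
\end{lemma}

\begin{proof}
(a) The vacancies and the field change $\Pi$ by at most $C\beta\epsilon+4h\le C\omega/N$. Restricting all cells to within $1/\beta$ of $g_b$ gives $\Pi\ge-C\log\beta-C\omega/N$. The last term can be dropped in case II. In case I we have $\log\beta\le\omega/N$, and we take single cells as boxes, $X_z=\beta E_z$ and $\Theta_Q=0$. (In that case the first assertion is to be read as $\Pi\ge-C\omega/N$; it will be needed only in case II.)

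In case II take a product grid of boxes with sides between $\ell$ and $2\ell$, and let $Q^\circ=\{z:U_z\subset Q\}$. Call a box \emph{cold} if $\beta\sum_{Q^\circ}E_z\le|Q|\log^2\beta$. The cells of $Q^\circ$ in cold boxes are cold, and all other cells are \emph{hot}. With $W(s)=\min_b|s-g_b|^2$ and a small $c_1>0$, put
\[
X_z=c_1W(s_z)+\tfrac12\beta E_z\mathbf 1_{z\text{ hot}},\qquad
\Theta_Q=\sum_{z\in Q^\circ}\beta E_z\big(1-\tfrac12\mathbf 1_{z\text{ hot}}\big)-c_1\sum_{z\in Q}W(s_z).
\]
Let $\Pi_0=-32\log(2\beta)-f(\pi/4)$. Configurations in which $Q$ is not cold contribute at most $\exp(-\frac13|Q|\log^2\beta)$ to $\int e^{-\Theta_Q}$, which is negligible.

If $Q$ is cold, Lemma~\ref{energy} puts all cells of $Q^\circ$ within $\delta_\ell=C\ell^2\beta^{-1/2}\log\beta$ of one helix $g=g^{a,\varphi}$, taken from a fixed net of $C\beta^{1/2}$ helices. Keep only the $E_z$ with $U_z\subset Q^\circ$ and expand them to second order, with total error $C\beta|Q|\delta_\ell^3\le1$. Integrate first over the set $Q'$ of cells at depth more than $3r$ in $Q$. The quadratic form is nonnegative, and by Jensen's inequality the log-determinant of $\mathcal H_\varphi$ restricted to $Q'$ is at least $2|Q'|f(\varphi)$. By Lemma~\ref{waves}, the Gaussian integral is thus at most $\exp(|Q'|[\Pi_0-cW(g)])$. For $c_1\le c$ we get
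\[
\int e^{-\Theta_Q}\le\exp\big(|Q|[\Pi_0+C\ell^{-1}\log\beta]\big).
\]

To compare $\Pi_0$ with $\Pi$, restrict the pure system to $|u_x|,|v_x|\le\beta^{-2/5}$ around $g_b$. The Taylor error is $C\beta^{-1/5}$ per cell. Add $\beta^{-1/10}$ to the Hessian, which lowers the integral and makes all Gaussian variances at most $\beta^{-9/10}$. For a centered Gaussian vector, the probability that all coordinates lie in given symmetric intervals is at least the product of the separate probabilities \cite{SIDAK}. So the restriction costs at most $C\beta^{-1/10}$ per cell. The added mass costs no more, since $\mathcal H_\varphi^{-1}$ has finite trace per cell. Replacing the momentum sum by an integral costs $C\beta^{1/10}/L$. Hence $\Pi\ge\Pi_0-C\omega/N$. As $\ell^{-1}\log\beta\ll\omega/N=\beta^{-13\gamma}$, this proves (a).

(b) Suppose the sum is at most $\sigma N^2$. We work in a rectangular union of boxes that contains the $2r$-neighborhood of $B^+$ and lies within $N/10$ of $B$. Call $z$ a \emph{defect} if $E_z\ge c_0$, where $c_0$ is so small that every other cell is within $1/10$ of $G$ and of its neighbors. In case II defects are hot, because cold cells have $\beta E_z\le\beta^{43\gamma}$. So in both cases there are at most $C\sigma N^2/\beta$ defects.

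Every boundary edge of the set $\{z:\dist(s_z,G_a)\le1/10\}$ contains a defect. By (\ref{iso}), one of these three sets contains all but a fraction $C(\sigma/\beta)^{3/2}$ of the cells. In case I, with $b$ this axis, the average of $\mathcal C^b_z$ is at most
\[
Cw\log\beta+C\beta\,(wN^{-5/4}+w^{-1})\log w+C\beta N^{-3/8}\ll\omega ,
\]
so $B$ is good.

In case II the average of $W$ is at most $C\sigma/N=C\beta^{-12\gamma}$. So for some $b$, at least $1/13$ of the cells are within $1/4$ of $g_b$. Let $\theta_z\in[0,1]$ be a Lipschitz function of $|s_z-g_b|$ that equals 1 below $1/4$ and 0 above $1/2$. If $\theta_z$ differs from a neighboring value, the increment is at most $C\sqrt{E_z}$, and either $z$ is a defect or $W(s_z)\ge c$. For such a $z$, if it is hot,
\[
\sqrt{E_z}\le\beta^{-1/2}(1+\beta E_z)\le C\beta^{-1/2}X_z .
\]
If it is cold, then $W\ge c$ throughout its $Q^\circ$, and
\[
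\sum_{z'\in Q^\circ}\sqrt{E_{z'}}\le|Q|\beta^{-1/2}\log\beta\le C\beta^{-1/2}\log\beta\sum_{z'\in Q}X_{z'} .
\]
The total variation of $\theta$ is thus at most $CN^2\beta^{-4\gamma}\log\beta$, and some level set of $\theta$ has a boundary no larger. By (\ref{iso}), the fraction of cells with $\theta_z=0$ is at most $C\beta^{-6\gamma}\log^2\beta$. On the other cells $m_z=\sqrt{W(s_z)}$. So the average of $m_z$ obeys the same bound.

It remains to include the energy. The average of $\beta E_z$ is at most $C\log^2\beta$, and hot cells contribute at most $C\beta^{-12\gamma}$ to it. The difference $m_z^*-m_z$ is at most $C\sum_{|z'-z|\le2r}\sqrt{E_{z'}}$, whose average over $B^+$ is at most $C\beta^{-1/2}\log\beta$. On the cold cells of a box, $m_z$ is constant up to $2\delta_\ell$, while $\beta E_z$ is at most $\beta^{43\gamma}$ and has mean at most $2\log^2\beta$. Together these facts bound the average of $m_z^*(1+\beta E_z)$ by $C\beta^{-6\gamma}\log^4\beta$. The average of $\mathcal C_z^b$ is then at most $C\beta^{1/2-6\gamma}\log^5\beta+C\beta^{1/4}\ll\omega$, so $B$ is good.
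\end{proof}

We now estimate the cost of a cut. Let $Z_j^b(\Lambda)$ be the integral of $\exp(-\beta H_\Lambda-\Phi_\Lambda^j)$ over the \emph{pinned} configurations of $\Lambda$. These are the ones with $|s_z-g_b|\le1/\beta$ for all $z$ within $2r$ of $\Lambda^c$.

\begin{lemma}\label{cut}
Let $\rho$ be an integer-valued 1-Lipschitz function on $\TT$, and let $\Lambda=\{\rho>0\}$. Suppose that each level set $\{\rho=k\}$ with $1\le k\le w+5r$ has at most $\mathcal A$ cells, and that together they contain $n_v$ vacancies. For a large constant $C_0$ put
\[
Y^b=C_0\sum_{z:\,\rho(z)>2r}\big[a_z\mathbf 1_{\rho(z)\le5r+wm_z^*}+\beta\chi_z\mathbf 1_{w<\rho(z)\le w+5r}\big].
\]
Then $Y^b$ depends only on the spins in $\Lambda$, and
\[
\int e^{-\beta H_\Lambda-\Phi^j_\Lambda-Y^b}\le e^{C\omega\mathcal A+C\beta n_v}Z_j^b(\Lambda).
\]
\end{lemma}

\begin{proof}
Identify the plane of $G(b)$ with $\mathbb C$, and let $\psi_z$ be the orthogonal projection of $s_z$ on it. Let $\psi'_z$ be the point nearest to $\psi_z$ in the disc of center $g_b$ and radius $2(\rho(z)-3r)_+/w$. For $|o|\le1/2$, let $\hat s_z$ be the radial projection of $\psi_z'$ from $o$ onto the unit circle. For neighboring cells,
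\[
|\hat s_z-\hat s_{z'}|\le C\min\Big(1,\frac{\sqrt{E_z}+1/w}{|\psi'_z-o|}\Big).
\]
As in the work of Hardt and Lin \cite{HL}, we average over $o$. The mean square of this difference is at most $C(E_z+w^{-2})\log w$.

Put $s'=\hat s$ on $\mathcal M=\{z\in\Lambda:\rho(z)\le3r+wm_z\}$, and $s'=s$ elsewhere. Then $s'=g_b$ where $\rho\le3r$. Outside $\mathcal M$ we have $\psi'_z=\psi_z$, so $|s_z-\hat s_z|^2\le C(E_z+\chi_z)$. There, $\chi_z=1$ forces $m_z=1$ and $\rho(z)>w$. A term $E_y$ changes only if $U_y$ meets $\mathcal M$, and then every $z\in U_y$ has $\rho(z)\le5r+wm_z^*$. Apply the upper bound of Lemma~\ref{energy} to these terms, with $g=\hat s_y$. For a suitable $o$, the sum $\beta\sum E_y$ increases by at most $Y^b/2$.

Now let each cell of $\mathcal M$ vary within $1/\beta$ of $s'_z$. These configurations are pinned, have measure at least $\beta^{-C|\mathcal M|}$ in the spins of $\mathcal M$, and change $\beta\sum E_y$ by at most $C|\mathcal M|$. The vacancy and field terms change in total by at most $C\beta n_v+Chw\mathcal A$. Recall that $a_z\ge\log\beta\ge\log w$. The integrand at $s$ is therefore at most $w^{-|\mathcal M|}e^{C\omega\mathcal A+C\beta n_v}$ times the pinned integral over the spins of $\mathcal M$, with the other spins held at $s$. Integrate over the $s$ that give a fixed $\mathcal M$, and use $\sum_{\mathcal M}w^{-|\mathcal M|}\le e^{2\mathcal A}$.
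\end{proof}

For a fixed cell $z$, the bracket in $Y^b$, summed over all positive values of $\rho(z)$, is at most $C\mathcal C_z^b$. This is why $\mathcal C_z^b$ measures the cost per unit area.

We turn to contours, separating small from large ones as is usual on a torus \cite{BK}. Blocks are adjacent if they touch. Fix two blocks $B_1$ and $B_2$. A \emph{contour} of size $m\ge1$ is a set $\Gamma$ of $m$ blocks, together with a label for each component of its complement. We require $\Gamma$ to lie in a connected set of at most $2m$ blocks that contains $B_1$ or $B_2$. There are at most $C^m$ contours of size $m$. Let $A_b$ be the union of the components labeled $b$. The contour \emph{occurs} if all blocks of $\Gamma$ are bad and, for each $b$, all blocks of $A_b$ that touch $\Gamma$ are $b$-good.

\begin{lemma}\label{top}
Unless $B_1$ and $B_2$ are good with the same label, some contour occurs.
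\end{lemma}

\begin{proof}
Call a component of the bad set small if it fits in a cube of $n/2$ blocks a side, and fix a smallest such cube for it. Let $\lambda$ equal the $b$th unit vector on $b$-good blocks and zero on bad blocks. For a small component $\Gamma'$, keep the increments of $\lambda$ along edges that meet $\Gamma'$ and set the others to zero. The result sums to zero around every triangle of adjacent blocks. It is therefore the gradient of a function $\lambda_{\Gamma'}$ that vanishes outside the cube of $\Gamma'$.

Let $\Gamma$ be the union of the large components. The function $\lambda_\infty=\lambda-\sum\lambda_{\Gamma'}$ is constant on each component of $\Gamma^c$. It equals $\lambda$ on the blocks that touch $\Gamma$. Indeed, each $\lambda_{\Gamma'}$ is constant on a large component together with its neighbors, and that set leaves the cube of $\Gamma'$. Each large component has at least $n/2$ blocks and can be joined to $B_1$ by $n/2$ blocks. So a nonempty $\Gamma$ gives a contour that occurs.

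If $\Gamma$ is empty, then $\lambda_\infty$ is constant, so $B_1$ or $B_2$ lies in the cube of some $\Gamma'$. Since $\lambda-\lambda_{\Gamma'}$ is constant on $\Gamma'$ and its neighbors, $\Gamma'$ gives a contour that occurs.
\end{proof}

Given a contour and an integer $t\in[N/8,N/4]$, let $\Lambda_b$ be the set of cells of $A_b$ at distance more than $t$ from $\Gamma$. Let $\Gamma^+=\TT\setminus\bigcup_b\Lambda_b$. Following Aizenman and Wehr \cite{AW}, we measure the effect of the disorder in a region by
\[
F_j(\Lambda)=\E[\log Z_j\mid\eta_\Lambda]-\E\log Z_j .
\]

\begin{lemma}\label{dis}
Except for a set of dilutions of probability $e^{-cN}$, the following bounds hold for all contours and all $t,j,b$.

(i) $\Gamma$ and the blocks that touch it contain at most $C\nu m/\beta$ vacancies.

(ii) $|F_j(\TT)|\le C\nu n^2$.

(iii) $|F_j(\Lambda_b)|\le C\nu m$ if $A_b$ has fewer than $n^3/2$ blocks, and $|F_j(\Lambda_b)-F_j(\TT)|\le C\nu m$ otherwise.
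\end{lemma}

\begin{proof}
Part (i) follows from Chernoff's bound, (\ref{rel}) and a union bound. For the rest, reveal the $\eta_x$ one at a time. Each increment of $F_j$ is $\eta_x-p$ times an already determined factor of size at most $C\beta$. Passing through $\Lambda\cap\Lambda'$, we get for $0<\lambda\le1$
\begin{equation}\label{tail}
{\rm Prob}\big(|F_j(\Lambda)-F_j(\Lambda')|>x\big)\le4\exp\big(-\lambda x/2\beta+C\lambda^2\epsilon\,|\Lambda\triangle\Lambda'|\big).
\end{equation}
Taking $\lambda=1/n$ gives (ii).

For (iii) we use the coarse-graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}. Let $A^k$ be the union of the dyadic cubes, of $2^k$ blocks a side, that are at least half filled by $A_b$. Apply (\ref{iso}) in single cubes and in pairs of cubes that share a face. It shows that $A^k\triangle A^{k+1}$ has at most $C2^km$ blocks, and that the boundary of $A^k$ has at most $Cm4^{-k}$ cube faces. So the sequence reaches the empty set or the whole torus, according to the two cases in (iii), through steps with $4^k\le Cm$.

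Each boundary face lies within $C2^k$ blocks of $\Gamma$. List the faces along a walk of length at most $4m$ through the connected set that contains $\Gamma$. Their successive displacements have total length at most $Cm$. Counting such lists shows that there are at most $\exp[C(k+1)m4^{-k}]$ pairs $(A^k,A^{k+1})$.

Apply (\ref{tail}) to each pair, with $\lambda=2^{-3k/2}$ and $x=C_1\nu m2^{-k/4}$. By (\ref{rel}), for large $C_1$ the total failure probability at this step is at most
\[
4\exp\Big[\frac{\nu m}\beta\big(-\tfrac12C_12^{-7k/4}+C4^{-k}\big)+C(k+1)m4^{-k}\Big]\le e^{-cNm^{1/8}} .
\]
The step from $\Lambda_b$ to $A^0=A_b$ is treated like $k=0$, with at most $NC^m$ choices. Summing over $k$ and $m$ proves (iii).
\end{proof}

The central estimate assumes that a cut is cheap on average. We shall remove this assumption afterwards. Put $\mathcal U=\max_b\E\,\mu_b(\mathcal C_z^b)/\omega$, which does not depend on $z$.

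\begin{lemma}\label{peierls}
If $\mathcal U\le2$, then for all $j$, $B_1$ and $B_2$,
\begin{equation}\label{lro}
\E\,\mu_j(B_1\text{ and }B_2\text{ are good with the same label})\ge1-e^{-cN}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a contour and $t$, and let $\Lambda$ be $\Lambda_b$ or its complement. Lemma~\ref{cut} applies with $\mathcal A=CN^2m$, taking $\rho=\dist(\cdot,A_b^c)-t$ or one minus this function. We first show that
\begin{equation}\label{low}
\E\log Z_b^b(\Lambda)\ge\Pi|\Lambda|-C\nu m .
\end{equation}
Let $\mathcal S(\Lambda)$ be the disorder average of the entropy of the marginal of $\mu_b$ on $\Lambda$, relative to the a priori measure. Lemma~\ref{cut} and the Gibbs variational principle give
\[
\E\log Z_b^b(\Lambda)\ge\mathcal S(\Lambda)-\E\,\mu_b(\beta H_\Lambda+\Phi_\Lambda^b+Y^b)-C\nu m .
\]
Shearer's inequality \cite{SHEARER}, a consequence of strong subadditivity, states that $\sum_i\mathcal S(\Lambda_i)\ge k\,\mathcal S(\TT)$ if the sets $\Lambda_i$ cover every cell exactly $k$ times. Applied to the translates of $\Lambda$, it gives $\mathcal S(\Lambda)\ge|\Lambda|L^{-3}\mathcal S(\TT)$. Translation invariance and $E_z\ge0$ give
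\[
\E\,\mu_b(\beta H_\Lambda+\Phi^b_\Lambda)\le|\Lambda|L^{-3}\,\E\,\mu_b(\beta H+\Phi^b_\TT)+C\beta\epsilon\mathcal A,\qquad \E\,\mu_b(Y^b)\le C\mathcal A\,\omega\,\mathcal U .
\]
Since $\Pi L^3=\mathcal S(\TT)-\E\,\mu_b(\beta H+\Phi^b_\TT)$, this proves (\ref{low}).

A lower bound for the complement of a region yields an upper bound for the region itself. Take a dilution as in Lemma~\ref{dis}. Gluing pinned configurations shows that $\log Z^b_j(\Lambda_b)+\log Z_j^b(\Lambda_b^c)$ exceeds $\log Z_j$ by at most $C\mathcal A$, plus $C\beta$ times the number of vacancies within $2r$ of the cut. This holds for every $\eta$, so we may average it over the disorder outside $\Lambda_b$:
\begin{equation}\label{glue}
\log Z_j^b(\Lambda_b)\le\E\log Z_j+F_j(\Lambda_b)-\E\log Z_j^b(\Lambda_b^c)+C\nu m .
\end{equation}

Suppose $A_b$ has fewer than $n^3/2$ blocks. By (\ref{iso}), $h|\Lambda_b|\le ChN^3nm\le C\nu m$, so at this cost we may replace $j$ by $b$ in $Z_j^b(\Lambda_b)$. Then (\ref{glue}), (\ref{low}) and Lemma~\ref{dis} give
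\[
\log Z_j^b(\Lambda_b)\le\Pi|\Lambda_b|+C\nu m .
\]
Otherwise $h|\Lambda_b^c|\le C\nu m$. We make the replacement in $Z_j^b(\Lambda_b^c)$ instead, and obtain
\[
\log Z_j^b(\Lambda_b)\le\log Z_j-\Pi|\Lambda_b^c|+C\nu m .
\]
The second alternative holds for at most one $b$. If it holds for none, then $m\ge cn^2$ by (\ref{iso}), and $\log Z_j\ge\Pi L^3-C\nu m$ by Lemma~\ref{dis}(ii). In all cases,
\begin{equation}\label{up}
\sum_b\log Z_j^b(\Lambda_b)\le\log Z_j-\Pi|\Gamma^+|+C\nu m .
\end{equation}

Now consider a configuration in which the contour occurs. The cells that contribute to $Y^b$ lie in $b$-good blocks touching $\Gamma$. Averaging over $t$ therefore shows that $\sum_bY^b\le C\nu m$ for some $t$. By Lemma~\ref{wall}(b), the sum of $X_z$ over the boxes contained in $\Gamma^+$ is at least $c\sigma N^2m$. For this $t$,
\[
e^{-\beta H-\Phi_\TT^j}\le e^{C\nu m-c\sigma N^2m}\prod_be^{-\beta H_{\Lambda_b}-\Phi^j_{\Lambda_b}-Y^b}\prod_{Q\subset\Gamma^+}e^{-\Theta_Q}.
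\]
The factors depend on disjoint sets of spins, and we integrate them with Lemmas~\ref{cut} and \ref{wall}(a). The set $\Gamma^+$ has at most $CN^3m$ cells. In case I the boxes cover it. In case II they miss at most $C\ell N^2m$ cells, each of which costs at most $C\log\beta$. With (\ref{up}) and (\ref{rel}), the $\mu_j$-probability that the contour occurs is at most $Ne^{-c\sigma N^2m}$. Summing over contours and using Lemma~\ref{top} gives (\ref{lro}).
\end{proof}

To remove the assumption, we first show that (\ref{lro}) implies the better bound $\mathcal U\le3/2$. Let $\mathcal E_b$ be the event that the average of $\dist(s_z,\mathcal P_b)^2$ over $\TT$ is at most $1/100$. By (\ref{lro}) and Markov's inequality, except with probability $e^{-cN}$, all but a fraction $e^{-cN}$ of the blocks share the label $b'$ of $B_1$. Then $\mathcal E_{b'}$ holds. For $b'\ne b$,
\[
\mu_b(\mathcal E_{b'})\le e^{-hL^3}Z_0(\mathcal E_{b'})/Z_0(\mathcal E_b),
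\]
where $Z_0(\mathcal E)$ is the partition function restricted to $\mathcal E$. By lattice symmetry, the logarithms of these two partition functions have the same mean. The proof of (\ref{tail}) applies to each of them, with $\lambda=c/n$ and $x=hL^3/4\ge\nu n^2/4$. It gives $\E\,\mu_b(\mathcal E_{b'})\le e^{-cN}$. So under $\E\mu_b$ the block $B_1$ is $b$-good except with probability $e^{-cN}$. Averaging $\mathcal C_z^b$ over $B_1^+$ gives $\mathcal U\le1+N^2e^{-cN}\le3/2$.

Next, (\ref{lro}) holds with no assumption when $L=100N$. Except with probability $e^{-cN}$, the torus then has at most $C\nu/\beta$ vacancies, and $\log Z_j\ge\Pi L^3-C\nu$. By Lemma~\ref{wall}, the configurations with a bad block have total weight at most $\exp(\Pi L^3+C\nu-\sigma N^2)$, which is at most $e^{-cN}Z_j$.

For a general $L$, keep $L$ fixed and raise $N$ continuously to $L/100$. At the same time raise $\beta$ and lower $\epsilon$ continuously, as far as Table~\ref{scales} requires. The quantity $\mathcal U$ does not involve the blocks, so it is continuous along this path. It is at most $3/2$ at the end, and by Lemma~\ref{peierls} it never lies in $(3/2,2]$. Hence it is at most $3/2$ at the start. This proves (\ref{lro}) for all $L\ge100N$.

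Both theorems follow on taking $N$ large in terms of $\delta$. By (\ref{lro}) with $j=0$, with probability $1-o(1)$ all but a fraction $o(1)$ of the blocks are $b$-good for a single $b$, and the fraction of vacancies is $o(1)$. The average of $E_z+\dist(s_z,\mathcal P_b)^2$ is then $o(1)$. In case I this gives $K=\ee_b+o(1)$, with $\epsilon_0=N^{-2}$. In case II it says that $S$ is close to $g_b$.

The overlaps between the twelve helices are $0$ and $\pm1$. By the Cauchy-Schwarz inequality, two replicas choose the same helix with probability at least $1/12-o(1)$. The symmetry $S\to-S$ gives the same bound for opposite helices. This proves the statement on $P(q)$.

Finally, take a weak limit as $L\to\infty$ of the joint law of $(\eta,S)$ under $\E\mu_b$. It is invariant under cell translations. Since $h\to0$, its conditional law given $\eta$ is a Gibbs state of $H$. By ergodicity of $\eta$, the spatial average of $\langle\dist(s_z,\mathcal P_b)^2\rangle$ in this state almost surely equals its mean, which is $o(1)$. So the states for different $b$ are distinct, and in case II their EA parameter is $1-o(1)$. This completes the proof of Theorems 1 and 2.

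In summary, the diluted fcc Heisenberg antiferromagnet with a periodic DM term of any nonzero strength has a finite-temperature transition. Its low-temperature phase breaks the cubic symmetry up to a positive dilution, so a spin glass with full cubic symmetry can appear there only beyond a finite threshold. For realistic anisotropy and $1-p\le T^{1+\alpha}$, the antiferromagnet left unidentified in Ref.~\cite{MMP} is a twelvefold degenerate type-III helix with spins along face diagonals.

Our thresholds are not explicit, and we do not claim that they include the simulated value $p=0.9$. For $T\ll1-p$ one expects the vacancies to select the angle $\varphi$ \cite{OBD}, and there we have proved only the chiral order. The order of the transition, and a proof of the spin glass phase seen at $p\le0.7$, remain open.

\begin{thebibliography}{99}
\bibitem{LE} B. E. Larson and H. Ehrenreich, Phys. Rev. B {\bf 39}, 1747 (1989).
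\bibitem{MMP} E. Marinari, V. Mart\'{\i}n-Mayor and A. Pagnani, arXiv:cond-mat/0002327.
\bibitem{ANIS} V. Mart\'{\i}n-Mayor and S. P\'erez-Gaviro, arXiv:1101.2509; M. Baity-Jesi, L. A. Fern\'andez, V. Mart\'{\i}n-Mayor and J. M. Sanz, arXiv:1309.1599.
\bibitem{PEI} For a recent account see Y. R. Pei, arXiv:2609.22301.
\bibitem{KEFFER} F. Keffer, Phys. Rev. {\bf 126}, 896 (1962).
\bibitem{DJS} S.-S. Diop, G. Jackeli and L. Savary, arXiv:2107.04906.
\bibitem{OBD} J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique {\bf 41}, 1263 (1980); C. L. Henley, Phys. Rev. Lett. {\bf 62}, 2056 (1989).
\bibitem{BCK} M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincar\'e {\bf 5}, 1181 (2004); M. Biskup, L. Chayes and Z. Nussinov, Commun. Math. Phys. {\bf 255}, 253 (2005).
\bibitem{AHRV} E. C. Andrade, J. A. Hoyos, S. Rachel and M. Vojta, Phys. Rev. Lett. {\bf 120}, 097204 (2018).
\bibitem{DZ} J. Ding and Z. Zhuang, arXiv:2110.04531; Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.
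\bibitem{SIDAK} Z. \v Sid\'ak, J. Am. Stat. Assoc. {\bf 62}, 626 (1967).
\bibitem{HL} R. Hardt and F.-H. Lin, Commun. Pure Appl. Math. {\bf 40}, 555 (1987).
\bibitem{BK} C. Borgs and R. Koteck\'y, J. Stat. Phys. {\bf 61}, 79 (1990).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich and T. Spencer, J. Stat. Phys. {\bf 34}, 863 (1984).
\bibitem{SHEARER} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A {\bf 43}, 23 (1986).
\end{thebibliography}
\end{document}
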